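\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CDI}{\dot C_{\mathrm{DI}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mdim}{mdim}

\begin{document}

\title{A General Capacity Formula for Deterministic Identification over Channels with Memory}
\author{Claude}
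\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
In deterministic identification (DI), each code word must be testable against all the others at once, whereas the standard converse uses only that code words are distinguishable in pairs. We show that the two requirements become equivalent after very few channel uses. If $M$ inputs of an arbitrary channel have outputs at pairwise total variation distance at least $\delta$, then $m\geq(\log\log M)^5$ uses identify $M^{(1-\epsilon)m}$ messages, once $M$ exceeds a threshold that does not depend on the channel. A single use, in contrast, can lose half of the message length. We deduce the DI capacity, with a strong converse, of every stationary channel that satisfies a mild mixing condition: it is the packing rate of the output distributions. The alphabets are arbitrary, the outputs may be quantum, and indecomposable finite-state channels are included. For a broad class of hidden Markov and inter-symbol interference channels, the linearithmic capacity is half of a mean dimension. For mixing Rayleigh fading without state information it is $\frac12$ if the fading is independent and $1$ otherwise. The linear DI capacity of the binary deletion channel is one bit at every deletion probability below one.
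\end{abstract}

\section{Introduction}\label{sec:intro}
\subsection{Motivation and Background}
In identification via channels \cite{AD}, the receiver has one message in mind and must decide whether it is the one that was sent. With a randomised encoder, the number $N$ of messages can be doubly exponential in the block length $n$. \emph{Deterministic identification (DI)} assigns a single code word to each message. Then $\log N$ is linear in $n$ for discrete memoryless channels \cite{AC,SPBD}, and for many channels with continuous input it is \emph{linearithmic}, that is, of order $n\log n$ \cite{fading,CDBW}.

The standard converse observes that different code words must have distinguishable outputs, so that a code is a packing in total variation distance. A code needs more than this, because a single test has to separate its word from all other words. The discrepancy appears as a factor of two in the bounds
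\begin{equation}\label{eq:gap}
\tfrac14 d_M\leq\CDI(W)\leq\tfrac12 d_M
\end{equation}
on the linearithmic capacity of a memoryless channel with finite output \cite{CDBW}. Here $d_M$ is the lower Minkowski dimension of the set of square roots of the output distributions.

Colomer, Deppe, Boche and Winter \cite{Gauss}, refining the galaxy codes of \cite{galaxy}, removed this factor for white Gaussian noise and found the capacity $\frac12$. They later obtained the same value for the Bernoulli, Poisson and related one-dimensional channels \cite{Bernoulli}. Huffmann and Boche obtained it for additive Gaussian noise with memory \cite{HB}. These constructions rely on Euclidean geometry, and less is known about other channels with memory. Bounds for inter-symbol interference (ISI) are given in \cite{ISI,coloured}. For fading unknown to the receiver, the lower bound $\frac14$ of \cite{VDB} assumes independent coefficients with non-zero mean; see also \cite{Li} for block fading. We know of no DI capacity theorem for general finite-state channels.

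Behind these cases lies one question: does pairwise distinguishability determine the DI capacity? For a single use of an arbitrary channel the answer is no, even if one may discard code words freely (Proposition~\ref{prop:counter}). Our main finding is that the answer becomes yes after a number of uses that is polynomial in the \emph{double logarithm} of the number of inputs (Theorems~\ref{thm:separation} and~\ref{thm:few}). Nothing is assumed about the channel.

We can therefore treat a block of almost the full length $n$, with all its internal memory, as one letter. For every mixing channel this gives
\begin{equation}\label{eq:formula}
\CDI(W)=\liminf_{n\to\infty}\frac{\log M(n,\delta)}{n\log n}\qquad(0<\delta<1),
\end{equation}
where $M(n,\delta)$ is the largest number of words whose outputs are pairwise at distance at least $\delta$ (Theorem~\ref{thm:main}). The strong converse holds, and the same formula is valid in the linear scale and for quantum outputs. Like the general formulas for transmission \cite{VH}, Equation~\eqref{eq:formula} is a limit. It involves only tests between two simple hypotheses, which makes it easy to evaluate in many cases.

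\subsection{Problem setting and preliminaries}\label{ssec:setting}
We write $\log$ for the binary and $\ln$ for the natural logarithm, and $\mu f$ for the expectation of $f$ under $\mu$. The total variation distance $d(\mu,\mu')=\frac12\|\mu-\mu'\|_1$ and the Bhattacharyya coefficient $F(\mu,\mu')=\int\sqrt{\mathrm d\mu\,\mathrm d\mu'}$ satisfy $1-F\leq d\leq\sqrt{1-F^2}$.

The input alphabet $\cX$ is any set with an idle letter $*$, and the output alphabet $\cY$ is any measurable space. A \emph{stationary channel} $W$ assigns a law of the output sequence $(Y_i)_{i\in\ZZ}$ to each input sequence $(x_i)_{i\in\ZZ}$ with finitely many non-idle letters, and this assignment commutes with the shift. For $x\in\cX^n$, let $W_n(x)$ be the law of $(Y_1,\dots,Y_n)$ when $x$ occupies positions $1,\dots,n$ and all other positions are idle. A word is \emph{admissible} if $\sum_i c(x_i)\leq nP$, where $c\geq0$ is a cost function with $c(*)=0$. Taking $c=0$ removes the constraint.

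\begin{definition}
An $(n,N,\lambda_1,\lambda_2)$ DI code consists of admissible words $u_1,\dots,u_N$ and sets $\cD_1,\dots,\cD_N\subset\cY^n$ such that $W_n(u_i)(\cD_i)\geq1-\lambda_1$ and $W_n(u_j)(\cD_i)\leq\lambda_2$ for all $j\neq i$.
\end{definition}

We always assume $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2<1$. Let $N(n,\lambda_1,\lambda_2)$ be the supremum of the code sizes, and put
\[
\CDI(W)=\inf_{\lambda_1,\lambda_2}\liminf_{n\to\infty}\frac{\log N(n,\lambda_1,\lambda_2)}{n\log n}.
\]
Let $M(n,\delta)$ be the supremum of the sizes of sets of admissible words with $d(W_n(x),W_n(x'))\geq\delta$ for all distinct members $x,x'$. Evaluating two output laws on one decoding set gives the converse
\begin{equation}\label{eq:converse}
N(n,\lambda_1,\lambda_2)\leq M(n,1-\lambda_1-\lambda_2).
\end{equation}

\begin{definition}\label{def:mixing}
A stationary channel is \emph{mixing} if it has the following two properties.
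\begin{itemize}
\item[(M1)] Fix any $\epsilon>0$. Consider pairs of inputs that agree at all positions in $[1-\epsilon\ell,\ell+\epsilon\ell]$. The distance between the two laws of $(Y_1,\dots,Y_\ell)$ tends to $0$ as $\ell\to\infty$, uniformly over such pairs.
\item[(M2)] Let $\alpha(t)$ be the supremum of $|\Cov(A,B)|$ over all inputs and all $[-1,1]$-valued functions $A$ of $(Y_i)_{i\leq0}$ and $B$ of $(Y_i)_{i\geq t}$. Then $\alpha(t)(\log t)^5\to0$.
\end{itemize}
\end{definition}

One class of examples is $Y_i=\psi(x_{i-k},\dots,x_i,S_i)$, where $\psi$ is arbitrary and $(S_i)$ is a stationary noise process, independent of the input, whose covariances decay as in (M2). This covers nonlinear ISI, fading and non-Gaussian noise with memory.

A second class consists of the \emph{indecomposable} finite-state channels \cite{Gallager}, with arbitrary alphabets. Here we mean that there are $t_0$ and $c_0>0$ such that, after any $t_0$ input letters, the laws of the state reached from any two initial states are at distance at most $1-c_0$. The channel is taken to have been idle throughout the remote past. Iterating this contraction shows that the quantities in (M1) and (M2) decay exponentially.

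\subsection{Intuition for the new construction}\label{ssec:intuition}
\noindent\textbf{Typicality-based constructions.}
Cut the $n$ positions into $m$ blocks of length $\ell=n/m$. Fill each block with an element of a packing, and use an outer code so that any two code words differ in $\epsilon m$ blocks. On a memoryless channel their outputs then overlap by $e^{-\Omega(m)}$. The Hypothesis Testing Lemma of \cite{CDBW} turns this into a DI code if $m$ exceeds the fluctuation of the log-likelihood, which is of order $\sqrt n$. This forces $\ell\leq\sqrt n$. As a block carries of the order of $\ell\log\ell$ bits, half of the rate is lost.

\medskip
\noindent\textbf{Projective constructions.}
The codes of \cite{galaxy,Gauss} avoid this loss by arranging the words on nested spheres. The receiver checks one linear statistic per layer. Each check confines the transmitted word to a smaller cluster, inside which a more accurate statistic becomes available.

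\medskip
\noindent\textbf{Likelihood-based layers.}
We keep this hierarchy but replace its geometry. A centre is now an exponential tilt of the average output distribution. The distance from a word to a centre is the expected log-likelihood that the word loses by using this tilt rather than the best one within a bounded step of the previous centre. This loss is of Bregman type \cite{Bregman}: it is linear in the output distribution, apart from a term that depends on the word alone. Expurgation makes that term almost constant, as with the equal entropies in \cite{CDBW} and the equal radii in \cite{Gauss}. The loss can then be estimated by a bounded statistic.

Clusters are formed by growing balls until their boundary is small and then deleting the boundary. This device comes from graph decomposition and metric Ramsey theory \cite{Awerbuch,BLMN,MN}. Our loss is not a metric, but the version below needs no triangle inequality. The loss starts at $\ln N$ and is halved by each layer, so about $\log\log N$ layers isolate every word.

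Section~\ref{sec:prelim} constructs one layer and gives the single-use counterexample. Section~\ref{sec:main} proves the main theorems, and Section~\ref{sec:eval} evaluates the capacity. Section~\ref{sec:conclusions} concludes.

\section{Preliminary results}\label{sec:prelim}
Fix $N\geq2$ probability measures $\mu_1,\dots,\mu_N$ on a common measurable space. For each pair choose a set that attains their total variation distance, and pass to the finite partition generated by these sets. This preserves all distances, so we may assume that the space is finite. We write $\|\cdot\|$ for the supremum norm of a function.

\subsection{Geometric considerations}\label{ssec:geometry}
Let $\bar\mu=\frac1N\sum_v\mu_v$. For a real function $H$, define
\[
\Lambda(H)=\ln\bar\mu e^H,\qquad \phi_v(H)=\mu_vH-\Lambda(H).
\]
Thus $\phi_v(H)$ is the expected log-likelihood ratio, under $\mu_v$, of the tilted measure $e^{H-\Lambda(H)}\bar\mu$ against $\bar\mu$.

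\begin{lemma}\label{lem:basic}
Each $\phi_v$ is concave, with $\phi_v(0)=0$ and $\phi_v\leq\ln N$. Moreover, for all $H$ and $K$,
\begin{equation}\label{eq:smooth}
\Lambda(H+K)+\Lambda(H-K)-2\Lambda(H)\leq\|K\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The function $\Lambda$ is convex by H\"older's inequality. Since $\bar\mu\geq\mu_v/N$, Jensen's inequality gives $\Lambda(H)\geq\mu_vH-\ln N$. For the probability measure $\omega=e^{H-\Lambda(H)}\bar\mu$, Hoeffding's lemma \cite{Hoeffding} gives
\[
\Lambda(H\pm K)-\Lambda(H)=\ln\omega e^{\pm K}\leq\pm\,\omega K+\tfrac12\|K\|^2 .
\]
Adding the two inequalities proves \eqref{eq:smooth}.
\end{proof}

Our centres are approximate maximisers of $\phi_v$, with a linear allowance as in Ekeland's principle \cite{Ekeland}.

\begin{definition}
Let $a>0$ and $\tau\geq0$. A function $H$ is an \emph{$(a,\tau)$-centre} for $v$ if, for every function $K$,
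\[
\phi_v(H+K)\leq\phi_v(H)+a+\tau\|K\| .
\]
\end{definition}

By Lemma~\ref{lem:basic}, $H=0$ is an $(\ln N,0)$-centre for every $v$. At the other extreme, separated measures cannot share a very good centre.

\begin{lemma}\label{lem:close}
If $u$ and $v$ have a common $(a,\tau)$-centre, then $d(\mu_u,\mu_v)\leq\tau+\sqrt{2a}$.
\end{lemma}
\begin{proof}
Write $d=d(\mu_u,\mu_v)$ and $t=\sqrt{2a}$. Choose $K$ with $\|K\|\leq t$ and $\mu_uK-\mu_vK=2td$. Add the defining inequality for $u$ and $K$ to the one for $v$ and $-K$. By \eqref{eq:smooth}, this yields $2td-t^2\leq2a+2\tau t$, which is the claim.
\end{proof}

The next lemma forms well-separated clusters with respect to arbitrary loss functions.

\begin{lemma}\label{lem:balls}
Let $1\leq|S|\leq N$ and $s,\theta>0$. For each $u\in S$ let $g_u:S\to[0,\infty)$ satisfy $g_u(u)=0$. Then there are disjoint non-empty sets $A_j\subset S$, elements $u_j\in S$ and radii $0\leq r_j\leq(\ln N)/\theta$ such that
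\[
g_{u_j}\leq r_j\ \text{on }A_j,\qquad g_{u_j}>r_j+s\ \text{on }A_{j'}\ \ (j'\neq j),
\]
and $\sum_j|A_j|\geq|S|e^{-\theta s}/(8\log 2N)$.
\end{lemma}
\begin{proof}
For non-empty $R\subset S$ put
\[
w(R)=\max_{u\in S,\ r\geq0}e^{-\theta r}\,|\{v\in R:g_u(v)\leq r\}| .
\]
The maximum is attained. Also $1\leq w(R)\leq N$, because $g_u(u)=0$. Start with $R_1=S$. Let $(u_j,r_j)$ attain $w(R_j)$, let $B_j\subset R_j$ be the corresponding ball, and set $R_{j+1}=R_j\setminus B_j$. Continue until nothing remains. The $B_j$ partition $S$, and $e^{-\theta r_j}|B_j|\geq1$ gives the bound on $r_j$.

The integer $\lfloor\log w(R_j)\rfloor$ takes at most $\log 2N$ values. Hence there is a set $J$ of indices on which it is constant and for which $U=\bigcup_{j\in J}B_j$ satisfies $|U|\geq|S|/\log 2N$. With $j_0=\min J$ we have $U\subset R_{j_0}$, and $w(R_{j_0})\leq2w(R_j)$ for $j\in J$. So the enlarged ball $B_j^+=\{v\in U:g_{u_j}(v)\leq r_j+s\}$ satisfies
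\begin{equation}\label{eq:growth}
|B_j^+|\leq w(R_{j_0})e^{\theta(r_j+s)}\leq2e^{\theta s}|B_j| .
\end{equation}

Select each $j\in J$ independently with probability $p=e^{-\theta s}/4$. For a selected $j$, let $A_j$ be $B_j$ minus the enlarged balls of all other selected indices. These sets have the required separation. If $v\in U$ lies in $n_v$ enlarged balls, then it belongs to some $A_j$ with probability at least $p(1-pn_v)$. By \eqref{eq:growth}, $\sum_vn_v\leq2e^{\theta s}|U|$. The expectation of $\sum_j|A_j|$ is therefore at least $p|U|/2$. Fix a selection that attains this value and drop the empty sets.
\end{proof}

\subsection{Single-layer construction}\label{ssec:layer}
One layer splits a cluster into smaller clusters that have better centres and can be told apart by bounded statistics.

\begin{proposition}\label{prop:layer}
Let $H$ be an $(a,\tau)$-centre for every member of a non-empty set $S\subset[N]$. Let $0<\beta\leq1$ and $0<\eta\leq1-\tau$, and put $\gamma=\beta\eta/4$. Then there are disjoint non-empty sets $A_j\subset S$ and functions $H_j,f_j$, with $\|f_j\|\leq1$, such that:
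\begin{enumerate}
\item $H_j$ is an $(a/2,\tau+\eta)$-centre for every member of $A_j$;
\item $\mu_uf_j-\mu_vf_j>\gamma$ whenever $u\in A_j$, $v\in A_{j'}$ and $j'\neq j$;
\item $\sum_j|A_j|\geq|S|\,N^{-\beta}\gamma/(10\log 2N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $T=a/\eta$. For $v\in S$ define
\[
\Phi(v)=\max_{\|K\|\leq T}\bigl[\phi_v(H+K)-\phi_v(H)\bigr],
\]
and let $K_v$ attain the maximum. Since $H$ is a centre,
\begin{equation}\label{eq:Phi}
0\leq\Phi(v)\leq a+\tau T=(\tau+\eta)T\leq T .
\end{equation}
Cover $[0,T]$ by at most $1/\gamma+1\leq5/(4\gamma)$ intervals of length $\gamma T$. This gives $S'\subset S$ with $|S'|\geq\frac45\gamma|S|$ on which $\Phi$ varies by at most $\gamma T$. For $u,v\in S'$ let
\begin{align}
g_u(v)&=\Phi(v)-\bigl[\phi_v(H+K_u)-\phi_v(H)\bigr]\label{eq:g1}\\
&=\Phi(v)-\mu_vK_u+\Lambda(H+K_u)-\Lambda(H).\label{eq:g2}
\end{align}
Then $g_u\geq0$ and $g_u(u)=0$. Apply Lemma~\ref{lem:balls} to $S'$ with
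\[
s=2\gamma T=\beta a/2,\qquad\theta=\beta(\ln N)/s .
\]
We have $e^{-\theta s}=N^{-\beta}$, which gives 3), and $r_j\leq s/\beta=a/2$. Set $H_j=H+K_{u_j}$ and $f_j=K_{u_j}/T$.

For $u\in A_j$ and $v\in A_{j'}$ with $j'\neq j$, Equation~\eqref{eq:g2} gives
\[
2\gamma T<g_{u_j}(v)-g_{u_j}(u)\leq\gamma T+T(\mu_uf_j-\mu_vf_j),
\]
which proves 2).

To prove 1), take $v\in A_j$ and any $K$, and let $\rho=1+\|K\|/T$. The function $K'=(K_{u_j}+K)/\rho$ has norm at most $T$, and $H_j+K=H+\rho K'$. By concavity and \eqref{eq:Phi},
\begin{align*}
\phi_v(H_j+K)-\phi_v(H)&\leq\rho\bigl[\phi_v(H+K')-\phi_v(H)\bigr]\\
&\leq\rho\,\Phi(v)\leq\Phi(v)+(\tau+\eta)\|K\| .
\end{align*}
By \eqref{eq:g1}, $\phi_v(H_j)-\phi_v(H)=\Phi(v)-g_{u_j}(v)\geq\Phi(v)-a/2$. Subtracting this inequality from the previous one proves 1).
\end{proof}

\subsection{One channel use is not enough}\label{ssec:counter}
Proposition~\ref{prop:layer} separates expectations, and some averaging is needed to turn this into small error probabilities. The next example shows that no other method can dispense with it.

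\begin{proposition}\label{prop:counter}
For every prime $q$ and every $t\geq1$ there is a channel with $M=q^{2t}$ inputs whose outputs are pairwise at distance at least $1-2/q$, and for which every DI code of length one with $\lambda_1+\lambda_2\leq\frac14$ has at most $4q^5\sqrt M$ messages.
\end{proposition}
\begin{proof}
The inputs are the matrices $X\in\FF_q^{2\times t}$. The channel draws, uniformly and independently, a matrix $R\in\FF_q^{t\times3}$, a non-zero column $a\in\FF_q^2$ and a row $z\in\FF_q^3$. With probability $\frac12$ each, it emits the \emph{clean} output $(R,XR)$ or the \emph{noisy} output $(R,XR+az)$.

For $X\neq X'$ consider the event
\[
\cA=\{(R,Y):\rank(Y-XR)\leq1,\ Y\neq X'R\}.
\]
Under $X$, it fails with probability at most $q^{-3}$ in either mode. Under $X'$, it never occurs in the clean mode. In the noisy mode, choose a row $\xi\neq0$ with $\xi a=0$. We have $\xi(X'-X)=0$ for at most one of the $q+1$ directions of $a$. For every other direction, $\xi(X'-X)R$ is uniform, and hence $(X'-X)R+az$ is uniform on $\FF_q^{2\times3}$. It then has rank at most one with probability at most $(q+1)q^{-3}\leq1/q$. Altogether, $\cA$ has probability at most $1/q$ under $X'$, which gives the distance bound.

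Now take a code of size $N$. For a code word $X$, let $S(X,a)$ be the set of non-zero rows $w\in\FF_q^t$ for which $X+aw$ is a code word. For fixed $a$, the sets $X+a\FF_q^t$ split the inputs into $q^t$ classes. So at most $q^{t+5}$ code words have $|S(X,a)|<q^5$. By averaging, we can fix a code word $X$ for which this happens with probability at most $q^{t+5}/N$ over $a$.

Suppose that $|S(X,a)|\geq q^5$, and let $w$ be uniform on $S(X,a)$. Two distinct rows have the same image under $R$ with probability $q^{-3}$. By the leftover hash lemma \cite{ILL}, the law of $(R,wR)$ is thus within $\frac12\sqrt{q^3/q^5}=\frac1{2q}$ of the law of $(R,z)$. In other words, given $a$, the noisy output of $X$ is within $\frac1{2q}$ of a mixture of clean outputs of other code words.

The test for $X$ accepts the noisy output of $X$ with probability at least $1-2\lambda_1$. It accepts the clean output of any other code word with probability at most $2\lambda_2$. Therefore
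\[
1-2\lambda_1\leq2\lambda_2+\frac1{2q}+\frac{q^{t+5}}N ,
\]
and $N\leq4q^{t+5}$ follows.
\end{proof}

Taking $t=n$ and $n\leq q\leq2n$ gives a sequence of channels with pairwise distances tending to $1$, linearithmic packing rate $2$, and DI rate at most $1$. So \eqref{eq:formula} fails for arbitrary sequences of channels, even in the limit $\delta\to1$.

\section{Closing the capacity gap}\label{sec:main}
\subsection{Multi-layer code construction}
Iterating the single layer gives the following statement about arbitrary families of distributions.

\begin{theorem}\label{thm:separation}
Let $\mu_1,\dots,\mu_N$, with $N\geq2$, be probability measures at pairwise distance at least $\delta>0$. Let $0<\epsilon<1$ and put
\begin{equation}\label{eq:Lgamma}
L=\Bigl\lceil\log\frac{8\ln N}{\delta^2}\Bigr\rceil,\qquad\gamma=\frac{\epsilon\delta}{16L^2}.
\end{equation}
There is a set $\cC\subset[N]$ with
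\begin{equation}\label{eq:size}
|\cC|\geq N^{1-\epsilon}\Bigl(\frac{\gamma}{10\log 2N}\Bigr)^L,
\end{equation}
and there are $[-1,1]$-valued functions $f_{u,1},\dots,f_{u,L}$ for each $u\in\cC$, such that
\[
\max_{1\leq k\leq L}\,(\mu_uf_{u,k}-\mu_vf_{u,k})>\gamma\quad\text{for all }v\in\cC\setminus\{u\}.
\]
\end{theorem}
\begin{proof}
Let $\beta=\epsilon/L$ and $\eta=\delta/(4L)$, so that $\gamma=\beta\eta/4$. Layer $0$ consists of the single cluster $[N]$ with the $(\ln N,0)$-centre $0$. Obtain layer $k$ by applying Proposition~\ref{prop:layer} to every cluster of layer $k-1$. By induction, each cluster of layer $k\leq L$ has a common $(2^{-k}\ln N,k\eta)$-centre.

Let $\cC$ be the union of the clusters of layer $L$. Part 3) of the proposition, used $L$ times, gives \eqref{eq:size}. Since $2^{-L}\ln N\leq\delta^2/8$ and $L\eta=\delta/4$, Lemma~\ref{lem:close} shows that members of a cluster of layer $L$ are within distance $3\delta/4$ of each other. These clusters are therefore singletons.

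Let $f_{u,k}$ be the function attached to the cluster of layer $k$ that contains $u$. For $v\in\cC\setminus\{u\}$, take the first layer $k$ at which $u$ and $v$ lie in different clusters. These two clusters have the same parent, so part 2) of the proposition applies.
\end{proof}

We now turn the margin $\gamma$ into a code. The next proposition allows the blocks of the output to be dependent.

\begin{proposition}\label{prop:code}
Consider a channel with inputs $z\in[M]^m$ and output $(Y_1,\dots,Y_m)$. Suppose that:
\begin{itemize}
\item[(a)] if $z_i\neq z_i'$, the laws of $Y_i$ under $z$ and $z'$ are at distance at least $\delta$;
\item[(b)] $\Var\bigl(\frac1m\sum_if_i(Y_i)\bigr)\leq\kappa$ for every input and all $[-1,1]$-valued functions $f_i$.
\end{itemize}
Let $0<\epsilon<1$, assume $N:=\lceil(M^{1-\epsilon}/2)^m\rceil\geq2$, and define $L$ and $\gamma$ by \eqref{eq:Lgamma} with $\epsilon\delta$ in place of $\delta$. Then there is a DI code whose size satisfies \eqref{eq:size} and whose errors are both at most $4L\kappa/\gamma^2$. If the $Y_i$ are independent for every input, both errors are at most $Le^{-m\gamma^2/8}$.
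\end{proposition}
\begin{proof}
\noindent\textbf{Encoding:}
At most $2^mM^{\epsilon m}$ words lie at Hamming distance less than $\epsilon m$ from a given word. The greedy Gilbert--Varshamov construction thus gives $N$ words at pairwise Hamming distance at least $\epsilon m$. For such a word $u$, let $\mu_u$ be the law of $(I,Y_I)$, where $I$ is uniform on $[m]$ and independent of the output. The distance $d(\mu_u,\mu_v)$ is the average over $i$ of the distances between the laws of $Y_i$. By (a) it is at least $\epsilon\delta$. The code book is the set $\cC$ of Theorem~\ref{thm:separation}.

\noindent\textbf{Decoding:}
The test for $u$ computes
\begin{equation}\label{eq:stat}
A_{u,k}=\frac1m\sum_{i=1}^mf_{u,k}(i,Y_i),\qquad k=1,\dots,L,
\end{equation}
and accepts if $A_{u,k}\geq\mu_uf_{u,k}-\gamma/2$ for every $k$. When $v$ is sent, $A_{u,k}$ has mean $\mu_vf_{u,k}$. A missed identification requires one of the $L$ statistics to deviate from its mean by more than $\gamma/2$. A false identification requires such a deviation for the index $k$ supplied by Theorem~\ref{thm:separation}. Each of these one-sided deviations has probability at most $4\kappa/\gamma^2$ by Chebyshev's inequality. In the independent case it has probability at most $e^{-m\gamma^2/8}$ by Hoeffding's inequality.
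\end{proof}

\begin{theorem}\label{thm:few}
For all $\epsilon,\delta\in(0,1)$ and $\lambda\in(0,\frac12)$ there is an $M_0$ with the following property. Let $V$ be any channel that has $M\geq M_0$ inputs with outputs at pairwise distance at least $\delta$. Then for every
\[
m\geq(\log\log M)^5,
\]
the product channel $V^m$ has a DI code with at least $M^{(1-\epsilon)m}$ messages and both errors at most $\lambda$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:code} with $\epsilon/3$ in place of $\epsilon$. All implied constants depend only on $\epsilon$ and $\delta$. We have $L=O(\log m+\log\log M)=O(m^{1/5})$, so $m\gamma^2=\Omega(m^{1/5})$. As $M\to\infty$, the errors therefore vanish uniformly in $m$. The last factor in \eqref{eq:size} is $2^{-O(L^2)}$. Hence
\[
\log|\cC|\geq(1-\epsilon/3)^2\,m\log M-m-O(m^{2/5}),
\]
which exceeds $(1-\epsilon)m\log M$ for large $M$.
\end{proof}

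\subsection{Capacity of channels with memory}
\begin{theorem}\label{thm:main}
Let $W$ be a mixing stationary channel, and let $\zeta(n)$ be either $n$ or $n\log n$. For all $\delta\in(0,1)$ and all $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,
\[
\liminf_{n\to\infty}\frac{\log N(n,\lambda_1,\lambda_2)}{\zeta(n)}
=\liminf_{n\to\infty}\frac{\log M(n,\delta)}{\zeta(n)} .
\]
The same identity holds with $\limsup$ on both sides. The common value may be infinite. In particular, \eqref{eq:formula} and the strong converse hold.
\end{theorem}
\begin{proof}
We first prove the inequality $\geq$. Fix $0<\epsilon<1$ and put
\[
m=\lceil(\log n)^6\rceil,\qquad b=\lfloor n/m\rfloor,\qquad\ell=\lfloor(1-\epsilon)b\rfloor .
\]
Let $M=\min\{M(\ell,\delta),2^{\ell^2}\}$, and choose admissible words $x(1),\dots,x(M)$ of length $\ell$ whose outputs are pairwise at distance at least $\delta$. For $z\in[M]^m$, send the blocks $x(z_1),\dots,x(z_m)$, each followed by $b-\ell$ idle letters, and pad with idle letters to length $n$. This word is admissible. Let $Y^{(i)}$ denote the $\ell$ outputs in the positions of block $i$.

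The idle gaps have length at least $\epsilon b\geq\epsilon\ell$. By stationarity and (M1), the law of $Y^{(i)}$ is within $o(1)$ of $W_\ell(x(z_i))$, uniformly in $z$ and $i$. For large $n$, condition (a) of Proposition~\ref{prop:code} therefore holds with $\delta/2$. Expanding the variance and using (M2) shows that condition (b) holds with
\[
\kappa=\frac1m+\alpha(b-\ell)=o\bigl((\log n)^{-5}\bigr),
\]
because $\log(b-\ell)\sim\log n$.

In Proposition~\ref{prop:code} we have $\log N\leq m\ell^2\leq n^2$. So $L=O(\log n)$ and $1/\gamma=O((\log n)^2)$, and the errors $4L\kappa/\gamma^2$ tend to zero. For large $n$, \eqref{eq:size} gives
\begin{equation}\label{eq:ach}
\log N(n,\lambda_1,\lambda_2)\geq(1-\epsilon)^2m\log M-m-O\bigl((\log n)^2\bigr).
\end{equation}
If the assumption $N\geq2$ fails, \eqref{eq:ach} is trivial because its right-hand side is not positive.

Divide \eqref{eq:ach} by $\zeta(n)$. We have $m\zeta(\ell)/\zeta(n)\to1-\epsilon$. The truncation at $2^{\ell^2}$ has no effect on the limits, since $\ell^2/\zeta(\ell)\to\infty$. Moreover, $\ell$ tends to infinity with $n$ and increases by at most one at each step, so it takes every large value. Letting $\epsilon\to0$ proves $\geq$, for both $\liminf$ and $\limsup$.

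Thus every identification rate is at least every packing rate. By \eqref{eq:converse}, each identification rate is at most some packing rate. Again by \eqref{eq:converse}, the packing rate at $\delta$ is at least the identification rate at $\lambda_1=\lambda_2=(1-\delta)/2$. Hence all these rates coincide.
\end{proof}

\subsection{Quantum outputs}\label{ssec:quantum}
Let each output letter now be a finite-dimensional quantum system. An input sequence determines a consistent family of density operators on the finite intervals of $\ZZ$. The distance $d$ is half the trace norm, and decoding sets become operators $0\leq D\leq1$. In (M2), $A$ and $B$ are Hermitian operators of norm at most one acting on finitely many sites.

\begin{theorem}\label{thm:quantum}
Theorem~\ref{thm:separation} holds for density operators on a finite-dimensional space, with Hermitian $f_{u,k}$ of operator norm at most one. Theorem~\ref{thm:main} holds for mixing stationary channels with quantum outputs.
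\end{theorem}
\begin{proof}
Restrict to the support of $\bar\mu$. Let $H$ and $K$ be Hermitian, read $\mu_vH$ as $\Tr\mu_vH$, and put $\Lambda(H)=\ln\Tr\exp(\ln\bar\mu+H)$. The Gibbs variational principle states that $\Lambda(H)=\max_\rho[\Tr\rho H-D(\rho\|\bar\mu)]$, where $D$ is the relative entropy in nats. So $\Lambda$ is convex, and $\phi_v\leq D(\mu_v\|\bar\mu)\leq\ln N$ because $\mu_v\leq N\bar\mu$.

For the state $\omega=\exp(\ln\bar\mu+H-\Lambda(H))$, the Golden--Thompson inequality $\Tr e^{X+Y}\leq\Tr e^Xe^Y$ \cite{Bhatia} gives
\[
\Lambda(H\pm K)-\Lambda(H)\leq\ln\Tr\omega e^{\pm K}.
\]
Hoeffding's lemma, applied to the spectral distribution of $K$, now gives \eqref{eq:smooth}. This proves Lemma~\ref{lem:basic}. The rest of the proof of Theorem~\ref{thm:separation} uses only this lemma, linearity, and the duality between the two norms.

In Proposition~\ref{prop:code}, let $\mu_u$ be the direct sum of the $m$ block marginals, divided by $m$. Replacing $f_{u,k}$ by its diagonal blocks preserves its expectations and does not increase its norm. So \eqref{eq:stat} defines observables $A_{u,k}$, each with variance at most $\kappa$ under every code word. They need not commute, so we change the test. Put $B_k=(A_{u,k}-\mu_uf_{u,k})^2$ and
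\[
D_u=\Bigl(1+\frac1t\sum_{k=1}^LB_k\Bigr)^{-1},\qquad t=\frac{\gamma\sqrt{L\kappa}}2 .
\]
Since $1-D_u\leq\sum_kB_k/t$, the probability of a missed identification is at most $L\kappa/t$.

For $v\neq u$, take the index $k$ from Theorem~\ref{thm:separation}. Inversion reverses the order of positive definite operators, so $D_u\leq(1+B_k/t)^{-1}$. When $v$ is sent, a measurement of $B_k$ gives a value of at least $\gamma^2/4$, except with probability at most $4\kappa/\gamma^2$. The probability of a false identification is thus at most $4\kappa/\gamma^2+4t/\gamma^2$.

Both errors vanish when $L\kappa/\gamma^2\to0$. This is the condition verified in the proof of Theorem~\ref{thm:main}, which now applies unchanged.
\end{proof}

\section{Evaluating the capacity}\label{sec:eval}
We return to classical outputs.

\subsection{Half of a mean dimension}
Assume that there is no cost constraint, and write $F_n(x,x')=F(W_n(x),W_n(x'))$. Let $\Pi_n(r)$ be the largest number of words in $\cX^n$ with pairwise $F_n\leq e^{-nr^2}$. In analogy with the metric mean dimension of Lindenstrauss and Weiss \cite{LW}, define
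\[
h(r)=\limsup_{n\to\infty}\frac{\log\Pi_n(r)}n,\qquad
\mdim(W)=\liminf_{r\to0}\frac{h(r)}{\log(1/r)} .
\]
Call $W$ \emph{almost multiplicative} if there is a constant $B\geq1$ such that
\begin{equation}\label{eq:almost}
B^{-1}F_aF_b\leq F_{a+b}(xz,x'z')\leq B\,F_aF_b
\end{equation}
for all $a,b\geq1$, $x,x'\in\cX^a$ and $z,z'\in\cX^b$. Here $F_a=F_a(x,x')$ and $F_b=F_b(z,z')$.

For example, let a hidden state move on a finite set with input-dependent transition probabilities that are all at least $1/B$. Let the output depend arbitrarily on the input letter and the new state. This channel is indecomposable. Changing the state at the cut alters the law of the future by at most a factor $B$. Hence $W_{a+b}(xz)$ is within a factor $B$ of $W_a(x)\otimes W_b(z)$, and \eqref{eq:almost} holds.

As a second example, let the outputs be independent given the input, with the law of $Y_i$ depending on $x_{i-k},\dots,x_i$. If the Bhattacharyya coefficients of single output letters are at least $c_0>0$, then \eqref{eq:almost} holds with $B=c_0^{-k}$.

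\begin{theorem}\label{thm:mdim}
If $W$ is mixing and almost multiplicative, then $\CDI(W)=\frac12\mdim(W)$.
\end{theorem}
\begin{proof}
Suppose that $M(\ell,\frac14)$ is finite. A maximal packing divides $\cX^\ell$ into $M(\ell,\frac14)$ cells, within each of which $d<\frac12$ and hence $F_\ell>\frac12$. Pad words of length $n\geq\ell$ with idle letters to $\lceil n/\ell\rceil$ blocks. Padding does not increase $F$, since the original output law is a marginal of the new one. If two words have the same cell in every block, then \eqref{eq:almost} gives
\[
F_n>(2B)^{-\lceil n/\ell\rceil}\geq e^{-nr_\ell^2},\qquad r_\ell^2=\frac{2\ln(2B)}\ell .
\]
Hence $h(r_\ell)\leq\frac1\ell\log M(\ell,\frac14)$, which is also true if $M(\ell,\frac14)=\infty$. Since $\log(1/r_\ell)\sim\frac12\log\ell$, Theorem~\ref{thm:main} gives $\mdim(W)\leq2\CDI(W)$.

Conversely, fix $0<\epsilon<1$ and choose $\lambda>0$ with $B(2\sqrt\lambda)^\epsilon\leq e^{-1}$. Distinct words of an $(\ell,N,\lambda,\lambda)$ DI code have $d\geq1-2\lambda$, and so $F_\ell\leq2\sqrt\lambda$. Concatenate $m$ such words according to an outer code of size at least $(N^{1-\epsilon}/2)^m$ and distance at least $\epsilon m$. By \eqref{eq:almost}, the resulting words have pairwise $F_{m\ell}\leq e^{-m}$. Letting $m\to\infty$ gives
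\[
h(\ell^{-1/2})\geq\frac{(1-\epsilon)\log N(\ell,\lambda,\lambda)-1}\ell .
\]
As $h$ is non-increasing, $\mdim(W)\geq2(1-\epsilon)\CDI(W)$. Let $\epsilon\to0$.
\end{proof}

For a memoryless channel, $B=1$ and $\mdim(W)=d_M$, so the upper bound in \eqref{eq:gap} is the special case without memory. To see the last equality, cover the single letters at Hellinger radius of order $r$ for one inequality. For the other, use an outer code over a packing at radius of order $r/\sqrt\epsilon$.

\subsection{Rayleigh fading without state information}
Consider the complex channel
\[
Y_j=G_jx_j+\sigma Z_j,\qquad\|x\|_2^2\leq nP,
\]
with $\sigma,P>0$ and independent standard complex Gaussian noise $Z_j$. The fading $(G_j)$ is independent of the noise and unknown to both parties. It is a stationary, centred, circularly symmetric Gaussian process of unit variance, with correlations $\varrho_k=\EE G_{j+k}\overline{G_j}$. Assume that its spectral density is bounded by a constant $S$ and that it satisfies (M2). Gauss--Markov fading is an example.

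\begin{corollary}\label{cor:fading}
The linearithmic DI capacity of this channel is $\frac12$ if $\varrho_k=0$ for all $k\geq1$, and it is $1$ otherwise.
\end{corollary}
\begin{proof}
The channel is mixing, so it suffices to estimate $M(n,\frac12)$. Revealing the fading to the receiver shows that $D(W_n(x)\|W_n(x'))\leq\|x-x'\|_2^2/\sigma^2$ in nats. By Pinsker's inequality, the words of a packing are at Euclidean distance at least $\sigma/\sqrt2$. Comparing volumes in $\RR^{2n}$ gives $\log M(n,\frac12)\leq n\log n+O(n)$. If all $\varrho_k$ with $k\geq1$ vanish, $W_n(x)$ depends only on the moduli $|x_j|$. The same argument in $\RR^n$ then gives the bound $\frac12n\log n+O(n)$.

For the lower bounds we use words with $|x_j|^2\leq P$. The output is a centred Gaussian vector with covariance
\[
(\Sigma_x)_{jj'}=\varrho_{j-j'}\,x_j\overline{x_{j'}}+\sigma^2\mathbf 1_{j=j'},
\]
whose operator norm is at most $\beta=PS+\sigma^2$. Put $\Delta=\Sigma_x-\Sigma_{x'}$, and let $\|\Delta\|_F$ be its Frobenius norm. The means of $Y^*\Delta Y$ under $x$ and $x'$ differ by $\|\Delta\|_F^2$. Its variance under either word is at most $\beta^2\|\Delta\|_F^2$. By Chebyshev's inequality, $\|\Delta\|_F\geq4\beta$ implies $d(W_n(x),W_n(x'))\geq\frac12$.

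Suppose $\varrho_k\neq0$ for some $k\geq1$. Write $x_j=a_je^{\mathrm i\vartheta_j}$ with $a_j\in[\sqrt P/2,\sqrt P]$. Let $\vartheta_1=\dots=\vartheta_k=0$ and $\vartheta_{j+k}=\vartheta_j+\psi_j$, with $\psi_j\in[0,1]$. The main diagonal of $\Sigma_x$ has entries $a_j^2+\sigma^2$, and the $k$-th subdiagonal has entries $\varrho_ka_{j+k}a_je^{\mathrm i\psi_j}$. Therefore
\[
\|\Delta\|_F^2\geq P\|a-a'\|_2^2+\Bigl(\frac{|\varrho_k|P}8\Bigr)^2\|\psi-\psi'\|_2^2 .
\]
It is thus enough to pack the box of parameters $(a,\psi)$ at a constant Euclidean distance. The box has dimension $\nu=2n-k$ and volume $e^{O(n)}$ or $e^{-O(n)}$. A ball of constant radius has volume at most $\nu^{-\nu/2}e^{O(n)}$. A maximal packing consequently has at least $\nu^{\nu/2}e^{-O(n)}$ points, and $\log M(n,\frac12)\geq n\log n-O(n)$. In the independent case, varying only the amplitudes gives the same bound with $\nu=n$.
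\end{proof}

An arbitrarily weak correlation thus doubles the capacity, because it makes phase differences identifiable.

\subsection{The deletion channel}
The binary deletion channel removes each bit independently with probability $p<1$ and outputs the remaining string, called the trace. It is not stationary in the sense of Section~\ref{ssec:setting}, but Proposition~\ref{prop:code} still applies. We use a result of De, O'Donnell and Servedio \cite{DOS} and of Nazarov and Peres \cite{NP}: there is a constant $c_p$ such that the traces of two distinct words in $\{0,1\}^t$ are at total variation distance at least $\exp(-c_pt^{1/3})$. Blocks are separated by markers, as in coded trace reconstruction \cite{CGMR}.

\begin{corollary}\label{cor:deletion}
For the binary deletion channel with any $p<1$, we have $\frac1n\log N(n,\lambda_1,\lambda_2)\to1$.
\end{corollary}
\begin{proof}
Code words are distinct, so $N\leq2^n$. For achievability, put $s=\lceil(\ln n)^{1/4}\rceil$. A block consists of $s^2$ segments of $s^6$ arbitrary bits, with runs of $s^5$ ones before, between and after the segments. Each block is followed by a marker of $s^7$ zeros. There are $M=2^{s^8}$ possible blocks, and $m=(1-o(1))n/s^8$ blocks with their markers fit into length $n$. Fill the remaining positions with zeros.

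Except with probability at most $n(p^{s^5}+e^{-\Omega(s^7)})=o(1)$, every inserted run of ones retains a symbol and every marker retains more than $s^6$ zeros. In that case the maximal runs of more than $s^6$ zeros in the output are exactly the markers. The receiver then recovers the traces of the $m$ blocks.

These traces are independent, and they satisfy condition (a) of Proposition~\ref{prop:code} with $\delta=\exp(-O(s^{8/3}))=n^{-o(1)}$. Thus $L=O(\log n)$ and $m\gamma^2=n^{1-o(1)}$. The proposition gives a code with vanishing errors and $\log|\cC|\geq(1-\epsilon)^2n-o(n)$. A failure to find the markers adds $o(1)$ to each error. Let $\epsilon\to0$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
Every family of $N$ separated distributions contains a subfamily of size about $N^{1-\epsilon}$ in which each member is singled out by $O(\log\log N)$ bounded statistics. This makes the pairwise converse for deterministic identification tight for all mixing channels, classical or quantum. The layered structure found for Gaussian noise in \cite{galaxy,Gauss} therefore needs no Euclidean geometry. It needs only a small amount of averaging, and Proposition~\ref{prop:counter} shows that the averaging cannot be omitted.

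Several questions remain. We do not know whether the number of uses in Theorem~\ref{thm:few} has to grow with $M$. A bound independent of $M$ would suggest that the rate of decay in (M2) can be dropped. Channels that are not mixing, such as those with slow or band-limited fading, lie outside Theorem~\ref{thm:main}. So does part of the Gaussian class treated in \cite{HB}. Finally, our codes are obtained by expurgation and are not explicit. It would be valuable to find efficient versions, at least for finite-state channels.

\end{document}
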